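# On sharp stability bounds for the Brown–Ravenhall operator, with an application to a short-range potential in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brown–Ravenhall operator is the compression of a Dirac operator to the positive spectral subspace of the free one. For the planar operator with potential $-\gamma K_0(\beta|x|)$, Alves, Del Cima and Franco proved positivity when $\gamma\le\hbar c\beta$. We show that the projection, which their estimates do not use, leads to stronger and in part optimal bounds. In every dimension $d\ge2$ and for every mass, we find the best constant in the lower bound of the energy by $\int V_+^{d+1}$. It is $1/(27\pi\hbar^2c^2)$ in the plane, and for zero mass we find all optimal potentials. For the $K_0$-potential we prove positivity up to $\frac43\hbar c\beta$ for every mass and up to $\frac32\hbar c\beta$ for zero mass, and we show that neither number can be raised to $1.64\,\hbar c\beta$. For every coupling the operator is self-adjoint, has finitely many eigenvalues below $mc^2$, and obeys explicit upper and lower energy bounds that agree to leading order as $\gamma\to\infty$.

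## 1. Introduction

Planar quantum electrodynamics serves as a model for graphene and other Dirac materials. When the interaction is carried by a massive boson, two quasi-particles may attract each other through a Bessel–Macdonald potential $-\gamma K_0(\beta|x|)$; see [1, 2, 10] and the references there. A relativistic description with a ground state is obtained, following Brown and Ravenhall [7], by keeping only the positive energy states of the free Dirac operator. The first question about such a model is how low its energy can be.

For the Coulomb potential in the plane, this question was studied by Bouzouina [6] and Walter [22]. The $K_0$-potential was treated by Alves, Del Cima and Franco [1], who obtained positivity for $\gamma\le\hbar c\beta$ from the relativistic Sobolev inequality. A scaling argument in [1] indicates that the energy stays bounded below at larger couplings, but it gives no value for the bound. Their later paper [2] treats zero mass for $\gamma$ up to about $0.30\,\hbar c\beta$. Both works estimate the scalar operator $\sqrt{-\hbar^2c^2\Delta+m^2c^4}-\gamma K_0$.

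Here we use the fact that a positive energy spinor is the boundary value of a solution of a Dirac equation in a half-space. In Section 3 this gives a better Sobolev constant, and hence the thresholds $\frac43\hbar c\beta$ and $\frac32\hbar c\beta$ (Theorem 3.4). It also gives a sharp Gagliardo–Nirenberg inequality (Theorem 3.6), from which we derive our main result (Theorem 3.8). In the plane, this result says that for every real $V\in L_3(\mathbb R^2)$
$$
\Lambda_+(\mathcal D-V)\Lambda_+\ \ge\ -\frac{1}{27\pi\hbar^2c^2}\int_{\mathbb R^2}V_+^3\,dx-9mc^2 ,
$$
where $\mathcal D$ is the free Dirac operator and $\Lambda_+$ is its positive spectral projection. The number $1/(27\pi)$ is optimal for each $m\ge0$. Section 4 applies this to the spectrum of the operator with $K_0$-potential, and corrects the statement in [1] that there are infinitely many eigenvalues. Appendix A proves a trace inequality, and Appendix B collects facts about $K_0$.

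Minimizing the lowest eigenvalue under an $L_p$ constraint on the potential is Keller's problem [16]. For unprojected Dirac operators it is studied in [11, 14]. For the projected operator, bounds with non-optimal constants follow from the inequality of Daubechies [9]; see also [18]. The one-dimensional analogue of Theorem 3.6 is Pocovnicu's inequality on the Hardy space [19]. To our knowledge, the sharp constants for $d\ge2$ are new. Our tools are the pointwise inequality of Stein and Weiss [21], the trace inequality of Escobar and Beckner [12, 4] in an extended form due to Bolley et al. [5], and an inequality of Hang, Wang and Yan [15].

**Remark 1.** From now on $\hbar=c=1$. We write $\widehat\Psi(p)=\int e^{-ip\cdot x}\Psi(x)\,dx$ and $V_+=\max(V,0)$. The area of the unit sphere in $\mathbb R^{d+1}$ is $|\mathbb S^d|$, and $C_E$ is Euler's constant. Points of the half-space $\mathbb R^{d+1}_+$ are $(x,t)$ with $t>0$. For $a>0$ we put $R=(a^2+|x|^2)^{1/2}$.

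## 2. The Dirac operator restricted to its positive spectral subspace

Let $d\ge2$ and $m\ge0$. For a real potential $V$ we consider
$$
\mathcal B_m(V)=\Lambda_m(\mathcal D_m-V)\Lambda_m ,
$$
with the following notation.

1. The free Dirac operator on $L_2(\mathbb R^d;\mathbb C^N)$ is $\mathcal D_m=-i\alpha\cdot\nabla+m\alpha_0$. The matrices $\alpha_0,\dots,\alpha_d$ are Hermitian and satisfy $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$. In the plane, $N=2$ and $(\alpha_1,\alpha_2,\alpha_0)=(\sigma_1,\sigma_2,\sigma_3)$.

2. With $E_m=\sqrt{-\Delta+m^2}$, the positive spectral projection is $\Lambda_m=\frac12(1+\mathcal D_mE_m^{-1})$. The operator $\mathcal B_m(V)$ acts in $\mathscr H_m=\Lambda_mL_2$, where $\mathcal D_m=E_m$.

3. On $\mathfrak Q_m=\mathscr H_m\cap H^{1/2}$ we set $\mathcal T(\Psi)=\langle\Psi,E_m\Psi\rangle$, and we define
$$
\lambda_m(V)=\inf\{\mathcal T(\Psi)-\langle\Psi,V\Psi\rangle:\ \Psi\in\mathfrak Q_m,\ \|\Psi\|_2=1\}.
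$$

4. For $d=2$ and $\gamma,\beta>0$ we abbreviate $\mathcal B=\mathcal B_m(\gamma K_0(\beta|x|))$. The critical coupling is
$$
\gamma_{\rm c}(m)=\inf_{0\ne\Psi\in\mathfrak Q_m}\frac{\mathcal T(\Psi)}{\langle\Psi,K_0(\beta|x|)\Psi\rangle},
$$
so that $\mathcal B\ge0$ exactly when $\gamma\le\gamma_{\rm c}(m)$.

We call $\Psi\in\mathfrak Q_m$ *regular* if $\widehat\Psi\in C_0^\infty(\mathbb R^d\setminus\{0\})$. Regular spinors are dense in $\mathfrak Q_m$ and in $\mathscr H_m$.

**Remark 2.** The Foldy–Wouthuysen transformation turns $V$ into a nonlocal operator, which in [1] is replaced by multiplication by $V$. The lower bounds obtained there remain valid for $\mathcal B$, because $\mathcal B$ is a compression of the scalar operator acting on both components. The effect of the projection is lost, however, so we work with the spinors themselves.

## 3. Boundedness from below and best constants

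### 3.1 Preamble: extension of spinors

For $\Psi\in\mathfrak Q_m$ define
$$
U(x,t)=(e^{-tE_m}\Psi)(x),\qquad u=|U|.
$$
If $\Psi$ is regular, $U$ is smooth up to the boundary and decays rapidly with all its derivatives. Let $\mathcal Pg$ denote the Poisson integral of a function $g$ on $\mathbb R^d$. Put
$$
\ell=d\ \text{ if } m=0,\qquad \ell=d+1\ \text{ if } m>0 .
$$

**Lemma 3.1.** *For every $\Psi\in\mathfrak Q_m$,*
$$
\int_{\mathbb R^{d+1}_+}|\nabla u|^2\le\frac{\ell}{\ell+1}\,\mathcal T(\Psi).\tag{3.1}
$$
*If $m=0$, then also*
$$
u^{(d-1)/d}\le\mathcal P\bigl(|\Psi|^{(d-1)/d}\bigr).\tag{3.2}
$$

*Proof.* By Plancherel's theorem,
$$
\int_{\mathbb R^{d+1}_+}\bigl(|\nabla U|^2+m^2|U|^2\bigr)=\mathcal T(\Psi).
$$
Since $\Psi\in\mathscr H_m$, we have $\partial_tU+\mathcal D_mU=0$.

For $\nu=(\nu',\nu_t)\in\mathbb R^{d+1}$ let $\Gamma(\nu)=\nu_t-i\alpha\cdot\nu'$. This matrix is linear in $\nu$ and is unitary when $|\nu|=1$. In any orthonormal basis $\nu^0,\dots,\nu^d$, the equation for $U$ therefore reads
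$$
\sum_{k=0}^d\Gamma(\nu^k)\,\partial_{\nu^k}U+m\alpha_0U=0 .
$$
It follows that $|\partial_{\nu^0}U|\le\sum_{k=1}^d|\partial_{\nu^k}U|+m|U|$. The right side has $\ell$ terms, so the Cauchy–Schwarz inequality gives
$$
|\partial_{\nu^0}U|^2\le\ell\bigl(|\nabla U|^2+m^2|U|^2-|\partial_{\nu^0}U|^2\bigr).
$$
At a point where $u>0$, choose $\nu^0$ so that $\partial_{\nu^0}u=|\nabla u|$. Then $|\nabla u|\le|\partial_{\nu^0}U|$, and hence
$$
|\nabla u|^2\le\frac{\ell}{\ell+1}\bigl(|\nabla U|^2+m^2|U|^2\bigr).\tag{3.3}
$$
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, integration gives (3.1).

Now let $m=0$ and $\vartheta=(d-1)/d$. The function $U$ is harmonic. Where $u>0$, (3.3) gives
$$
u\Delta u=|\nabla U|^2-|\nabla u|^2\ge\tfrac1d|\nabla u|^2,
$$
which means $\Delta u^\vartheta\ge0$. Being continuous and nonnegative, $u^\vartheta$ is subharmonic in the whole half-space. For regular $\Psi$, (3.2) follows from the maximum principle.

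In general, take regular $\Psi_n\to\Psi$ in $L_2$. Then $U_n\to U$ pointwise and $|\Psi_n|^\vartheta\to|\Psi|^\vartheta$ in $L_{2/\vartheta}$, so (3.2) passes to the limit. ∎

**Remark 3.** For $m=0$, (3.3) and the subharmonicity are due to Stein and Weiss [21] in the setting of conjugate harmonic functions. Such estimates are known as refined Kato inequalities [8]. They have been combined with Sobolev inequalities in the study of Dirac eigenvalues and zero modes [8, 13].

### 3.2 Positivity via an improved Sobolev inequality

We use the following result of Escobar [12] and Beckner [4].

**Theorem 3.2.** *Let $n\ge2$. If $F$ is locally Lipschitz on $\overline{\mathbb R^{n+1}_+}$ and tends to zero at infinity, then*
$$
\frac{n-1}{2}|\mathbb S^n|^{1/n}\,\|F(\cdot,0)\|_{2n/(n-1)}^2\le\int_{\mathbb R^{n+1}_+}|\nabla F|^2 .
$$

Take $n=d$ and $F=u$, with $\Psi$ regular. By (3.1) and density we obtain

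**Proposition 3.3.** *For every $\Psi\in\mathfrak Q_m$,*
$$
\|\Psi\|_{2d/(d-1)}^2\le\frac{\ell}{\ell+1}\cdot\frac{2}{d-1}|\mathbb S^d|^{-1/d}\,\mathcal T(\Psi).
$$
*In particular, for $d=2$,*
$$
\|\Psi\|_4^2\le\frac{3}{4\sqrt\pi}\,\mathcal T(\Psi)\quad(m>0),\qquad
\|\Psi\|_4^2\le\frac{2}{3\sqrt\pi}\,\mathcal T(\Psi)\quad(m=0).\tag{3.4}
$$

For unrestricted spinors the best constant in (3.4) is $1/\sqrt\pi$, the one used in [1]. The gain therefore comes entirely from the projection.

**Theorem 3.4.** *For every $m\ge0$ we have $\gamma_{\rm c}(m)\ge\frac43\beta$, and*
$$
\mathcal B\ge m\Bigl(1-\frac{3\gamma}{4\beta}\Bigr)\qquad\text{if }\gamma\le\tfrac43\beta .
$$
*Moreover $\frac32\beta\le\gamma_{\rm c}(0)<1.64\,\beta$, and $\gamma_{\rm c}(m)<1.64\,\beta$ for all sufficiently small $m>0$.*

*Proof.* By the Cauchy–Schwarz inequality and (B.1),
$$
\langle\Psi,K_0(\beta|x|)\Psi\rangle\le\frac{\sqrt\pi}{\beta}\,\|\Psi\|_4^2 .
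$$
The lower bounds follow from (3.4) and $\mathcal T(\Psi)\ge m\|\Psi\|_2^2$.

Proposition B.1 provides $\Phi\in\mathfrak Q_0$ with $\mathcal T(\Phi)<1.64\,\beta\,\langle\Phi,K_0(\beta|x|)\Phi\rangle$. As $m\to0$, dominated convergence gives $\Lambda_m\Phi\to\Phi$ in $H^{1/2}$, and $0\le E_m-E_0\le m$. Hence the strict inequality holds for $\Lambda_m\Phi\in\mathfrak Q_m$ when $m$ is small. ∎

### 3.3 A sharp Gagliardo–Nirenberg inequality

In this subsection $m=0$. For $a>0$ and a unit vector $\chi\in\mathbb C^N$, consider the Cauchy kernel
$$
\Psi_{a,\chi}(x)=\frac{(a+i\alpha\cdot x)\chi}{R^{d+1}},\qquad |\Psi_{a,\chi}|=R^{-d}.
$$
The Fourier transforms of the Poisson kernel and of its conjugates give
$$
\widehat\Psi_{a,\chi}(p)=|\mathbb S^d|\,e^{-a|p|}\Lambda_0(p)\chi .\tag{3.5}
$$
Thus $\Psi_{a,\chi}\in\mathfrak Q_0$ and $E_0\Psi_{a,\chi}=-\partial_a\Psi_{a,\chi}$. Stereographic projection and differentiation in $a$ yield
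$$
\|\Psi_{a,\chi}\|_2^2=\frac{|\mathbb S^d|}{(2a)^d},\qquad
\mathcal T(\Psi_{a,\chi})=\frac{d}{2a}\|\Psi_{a,\chi}\|_2^2,\qquad
\int R^{-2d-2}dx=\frac{\|\Psi_{a,\chi}\|_2^2}{2a^2}.\tag{3.6}
$$

We need the following theorem of Hang, Wang and Yan [15, Theorem 1.1].

**Theorem 3.5.** *Let $d\ge2$ and $0\le g\in L_{2d/(d-1)}(\mathbb R^d)$. Then*
$$
\frac{d+1}{|\mathbb S^d|}\int_{\mathbb R^{d+1}_+}(\mathcal Pg)^{\frac{2(d+1)}{d-1}}\le\Bigl(\frac1{|\mathbb S^d|}\int_{\mathbb R^d}g^{\frac{2d}{d-1}}\Bigr)^{\frac{d+1}{d}} .
$$
*Equality holds if and only if $g$ is a multiple of a translate of $R^{1-d}$ for some $a>0$.*

**Theorem 3.6.** *For every $\Psi\in\mathfrak Q_0$,*
$$
\int_{\mathbb R^d}|\Psi|^{2+2/d}\le\frac2d\,|\mathbb S^d|^{-1/d}\;\mathcal T(\Psi)\,\|\Psi\|_2^{2/d}.\tag{3.7}
$$
*Equality holds if and only if $\Psi$ is a multiple of a translate of some $\Psi_{a,\chi}$.*

*Proof.* Put $q=2+2/d$, $g=|\Psi|^{(d-1)/d}$ and $M=\int_{\mathbb R^{d+1}_+}u^q$. By (3.2) and Theorem 3.5,
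$$
\frac{(d+1)M}{|\mathbb S^d|}\le\frac{d+1}{|\mathbb S^d|}\int_{\mathbb R^{d+1}_+}(\mathcal Pg)^{\frac{2(d+1)}{d-1}}\le\Bigl(\frac{\|\Psi\|_2^2}{|\mathbb S^d|}\Bigr)^{\frac{d+1}{d}}.\tag{3.8}
$$
For regular $\Psi$, Lemma A.1 and (3.1) give
$$
\int_{\mathbb R^d}|\Psi|^q\le\frac2d\,\mathcal T(\Psi)\Bigl(\frac{(d+1)M}{|\mathbb S^d|}\Bigr)^{\frac1{d+1}}.\tag{3.9}
$$
The linear map $\Psi\mapsto U$ is bounded from $L_2$ to $L_q(\mathbb R^{d+1}_+)$ by (3.8), and $H^{1/2}\subset L_q(\mathbb R^d)$. So (3.9) extends to all of $\mathfrak Q_0$. Combining (3.8) and (3.9) proves (3.7). By (3.6), equality holds for $\Psi_{a,\chi}$.

Conversely, let $\Psi\ne0$ give equality. Then both inequalities in (3.8) are equalities. By the second, after a translation and a normalization, $|\Psi|=R^{-d}$ for some $a>0$. By the first and by continuity,
$$
u(x,t)=(\mathcal Pg)^{d/(d-1)}=\bigl(|x|^2+(a+t)^2\bigr)^{-d/2}.
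$$
In particular $|U(0,a)|=(2a)^{-d}$. Choose $\chi=U(0,a)/|U(0,a)|$. Then (3.5) and (3.6) give
$$
\langle\Psi_{a,\chi},\Psi\rangle=|\mathbb S^d|\,\langle\chi,U(0,a)\rangle_{\mathbb C^N}=\frac{|\mathbb S^d|}{(2a)^d}=\|\Psi_{a,\chi}\|_2^2=\|\Psi\|_2^2 .
$$
Hence $\|\Psi-\Psi_{a,\chi}\|_2=0$. ∎

### 3.4 The self-adjoint realization

**Proposition 3.7.** *Let $V\in L_{d+1}(\mathbb R^d)$ be real. Then $\mathcal B_m(V)$ is self-adjoint on $\mathscr H_m\cap H^1$ and bounded below, with form domain $\mathfrak Q_m$. Its essential spectrum is $[m,\infty)$. In particular, this holds for $\mathcal B$ at every coupling.*

*Proof.* Hölder's inequality and the embedding $H^1\subset L_{2(d+1)/(d-1)}$ give $\|V(E_m+1)^{-1}\|\le C\|V\|_{d+1}$. For bounded $V$ of compact support, this operator is compact by Rellich's theorem. By approximation it is compact for all $V\in L_{d+1}$.

Thus $\Lambda_mV\Lambda_m$ is a relatively compact perturbation of $E_m$ on $\mathscr H_m$. The Kato–Rellich and Weyl theorems [20] give the assertions. Finally, $K_0(\beta|x|)\in L_3(\mathbb R^2)$. ∎

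### 3.5 How far below zero can the energy go?

We shall use the Hardy–Littlewood–Sobolev inequality with Lieb's constant [17]. For $0<s<d/2$ it states
$$
\langle\phi,E_0^{-2s}\phi\rangle\le S_{d,s}\|\phi\|_{2d/(d+2s)}^2,\qquad
S_{d,s}=2^{-2s}\pi^{-s}\frac{\Gamma(\frac d2-s)}{\Gamma(\frac d2+s)}\Bigl(\frac{\Gamma(d)}{\Gamma(d/2)}\Bigr)^{2s/d}.\tag{3.10}
$$
It holds for spinors as well, because the kernel of $E_0^{-2s}$ is positive. With $\theta=\frac{d-1}{d+1}$ and $s=\frac d{d+1}$, define
$$
L_d=\frac{2^d}{(d+1)^{d+1}|\mathbb S^d|},\qquad
b_d=\frac{d+1}{2}\,\theta^\theta(1-\theta)^{1-\theta}\,S_{d,s}\,L_d^{-2/(d+1)} .
$$
In particular,
$$
L_2=\frac1{27\pi},\qquad L_3=\frac1{64\pi^2},\qquad b_2=\frac{9\,\Gamma(1/3)}{2^{5/3}\,\Gamma(5/3)}<9 .
$$

**Theorem 3.8.** *Let $d\ge2$, $m\ge0$, and let $V\in L_{d+1}(\mathbb R^d)$ be real. Then*
$$
\lambda_m(V)\ge-L_d\int_{\mathbb R^d}V_+^{d+1}\,dx-b_d\,m.\tag{3.11}
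$$
*If $m=0$ and $V_+\ne0$, equality holds if and only if $V$ is a translate of*
$$
V_a(x)=\frac{(d+1)\,a}{a^2+|x|^2}\qquad\text{for some }a>0,
$$
*and then $\lambda_0(V_a)=-1/(2a)$. For each fixed $m\ge0$, the constant $L_d$ cannot be lowered, even if $b_dm$ is replaced by an arbitrary constant.*

*Proof. Step 1: zero mass.* For $v,\rho\ge0$, Young's inequality gives
$$
v\rho\le L_d\,v^{d+1}+\frac d2|\mathbb S^d|^{1/d}\rho^{1+1/d},
$$
with equality only for $v=\frac{d+1}2(|\mathbb S^d|\rho)^{1/d}$. Take $v=V_+$ and $\rho=|\Psi|^2$, where $\|\Psi\|_2=1$. Integrating and using (3.7), we get
$$
\langle\Psi,V\Psi\rangle\le L_d\int V_+^{d+1}+\mathcal T(\Psi).
$$
This is (3.11) for $m=0$.

Suppose equality holds in (3.11) and $V_+\ne0$. Then $\lambda_0(V)<0$ is an eigenvalue by Proposition 3.7, and its normalized eigenfunction gives equality in (3.7). Up to translation, this eigenfunction has density $(2a)^dR^{-2d}/|\mathbb S^d|$. The density is everywhere positive, so $V=V_+$, and equality in Young's inequality gives $V=V_a$.

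Conversely, $V_a$ and the normalized $\Psi_{a,\chi}$ give equality at every step. By (3.6), $L_d\int V_a^{d+1}=1/(2a)$.

*Step 2: positive mass.* We may assume $V\ge0$ and $V\neq0$. Put $\kappa_0=L_d\int V^{d+1}$. There is nothing to prove unless $\lambda_m(V)=-\kappa$ with $\kappa>\kappa_0$. In that case let
$$
\tau=(\kappa_0/\kappa)^{1/(d+1)}\in(0,1),
$$
and let $\Psi$ be a normalized eigenfunction with eigenvalue $-\kappa$. Then $\phi=V\Psi\in L_2$ and $\Psi=\Lambda_m(E_m+\kappa)^{-1}\phi$. Consequently,
$$
P:=\langle\Psi,V\Psi\rangle=\langle\phi,\Lambda_m(E_m+\kappa)^{-1}\phi\rangle,\qquad P=\mathcal T(\Psi)+\kappa\ge\kappa .
$$

Write $E=\sqrt{|p|^2+m^2}$. The anticommutation relations give
$$
\bigl(\Lambda_m(p)-\Lambda_0(p)\bigr)^2=\frac{E-|p|}{2E}=\frac{m^2}{2E(E+|p|)}\le\frac{m^2}{4|p|^2}.
$$
Hence $\Lambda_m(p)\le\Lambda_0(p)+m/(2|p|)$. Using also $E\ge|p|$, we obtain
$$
P\le Y+\frac m2\bigl\langle\phi,E_0^{-1}(E_0+\kappa)^{-1}\phi\bigr\rangle,\qquad Y=\langle\phi,\Lambda_0(E_0+\kappa)^{-1}\phi\rangle.\tag{3.12}
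$$

To estimate $Y$, let $\Phi=\Lambda_0(E_0+\kappa)^{-1}\phi\in\mathfrak Q_0$. Since $L_d\int(V/\tau)^{d+1}=\kappa$, Step 1 applied to $V/\tau$ gives
$$
\langle\Phi,V\Phi\rangle\le\tau\langle\Phi,(E_0+\kappa)\Phi\rangle=\tau Y .
$$
Therefore $Y^2=|\langle V\Psi,\Phi\rangle|^2\le P\,\langle\Phi,V\Phi\rangle\le\tau PY$, and so $Y\le\tau P$.

For the last term in (3.12), the weighted arithmetic–geometric mean inequality gives
$$
\frac1{|p|(|p|+\kappa)}\le\theta^\theta(1-\theta)^{1-\theta}\,\kappa^{-2/(d+1)}\,|p|^{-2s}.
$$
By Hölder's inequality,
$$
\|\phi\|_{2d/(d+2s)}^2\le\|V\|_{d+1}^2\|\Psi\|_2^2=(\kappa_0/L_d)^{2/(d+1)}.
$$
By (3.10), the last term in (3.12) is thus at most $b_d\,m\,\tau^2/(d+1)$.

We conclude that $(1-\tau)\kappa\le(1-\tau)P\le b_d\,m/(d+1)$. Finally,
$$
\kappa-\kappa_0=\kappa(1-\tau^{d+1})\le(d+1)(1-\tau)\kappa\le b_d\,m .
$$

*Step 3: optimality.* Dilation gives $a\lambda_m(V_a)=\lambda_{am}(V_1)$. As $a\to0$, the trial spinors $\Lambda_{am}\Psi_{1,\chi}$ converge to $\Psi_{1,\chi}$ in $H^{1/2}$. Hence
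$$
\limsup_{a\to0}\,a\lambda_m(V_a)\le-\tfrac12 .
$$
Since $L_d\int V_a^{d+1}=1/(2a)$, a bound with a smaller constant than $L_d$ fails for small $a$, whatever the additive term. ∎

## 4. Spectral properties of the operator $\mathcal B$

We return to $d=2$ and the $K_0$-potential. By Proposition 3.7, $\sigma_{\rm ess}(\mathcal B)=[m,\infty)$ for every $\gamma$. We first locate the bottom of the spectrum.

**Theorem 4.1.** *For all $\gamma,\beta>0$ and $m\ge0$,*
$$
-\gamma K_0\Bigl(\frac{3\sqrt2\,\beta}{\gamma}\Bigr)-\frac\gamma2-9m\ \le\ \inf\sigma(\mathcal B)\ \le\ m-\gamma\ln\frac{2\gamma}\beta+(1+C_E)\gamma .\tag{4.1}
$$
*In particular, for fixed $m$ and $\beta$ and all sufficiently large $\gamma$,*
$$
\inf\sigma(\mathcal B)=-\gamma\ln\frac{2\gamma}\beta+\bigl(C_E+\eta(\gamma)\bigr)\gamma,\qquad 0.945<\eta(\gamma)\le1+\frac m\gamma .
$$

The upper bound rests on the following trial state.

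**Lemma 4.2.** *For every $a>0$ there is a normalized $\Psi\in\mathfrak Q_m$ with $\mathcal T(\Psi)\le m+1/a$ and $\int|\Psi|^2\ln|x|\,dx\le\ln a$.*

*Proof.* Let $\varphi=e^{-mR}/R$. By (B.4), $\widehat\varphi=2\pi e^{-aE}/E$, so $E_m\varphi=-\partial_a\varphi$. Before normalizing, take
$$
\Psi=(E_m+\mathcal D_m)\binom\varphi0=\binom{(m-\partial_a)\varphi}{-i(\partial_1+i\partial_2)\varphi}\in\mathfrak Q_m .
$$
We have $|\widehat\Psi|^2=2E(E+m)|\widehat\varphi|^2$. The variable $\varepsilon=E-m$ is therefore distributed with weight $(2m+\varepsilon)e^{-2a\varepsilon}d\varepsilon$ on $(0,\infty)$. Its mean is
$$
\frac1{2a}\cdot\frac{4ma+2}{4ma+1}\le\frac1a ,
$$
which gives the bound on $\mathcal T$.

In position space, with $z=mR$,
$$
R^4|\Psi|^2=e^{-2z}\bigl(1+2z+2z^2+2ma(1+z)\bigr).
$$
The right side has $z$-derivative $-e^{-2z}\bigl(4z^2+2ma(1+2z)\bigr)\le0$, so it is nonincreasing in $|x|$. Apply Chebyshev's integral inequality with the probability measure $d\mu=a^2R^{-4}dx/\pi$. It shows that the mean of $\ln|x|$ in the state $\Psi$ is at most $\int\ln|x|\,d\mu$. This integral equals $\ln a$, because $\mu$ is invariant under $x\mapsto a^2x/|x|^2$. ∎

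*Proof of Theorem 4.1.* By (B.2), (B.3) and Theorem 3.8, for every $a>0$,
$$
\inf\sigma(\mathcal B)\ge-\gamma K_0(\beta a)-\frac{\gamma^3}{27\pi}\cdot\frac{3\pi a^2}{4}-9m .
$$
The choice $a=3\sqrt2/\gamma$ gives the lower bound in (4.1).

By (B.2) and Lemma 4.2,
$$
\inf\sigma(\mathcal B)\le m+\frac1a+\gamma\Bigl(\ln\frac{\beta a}2+C_E\Bigr).
$$
The choice $a=1/\gamma$ gives the upper bound.

The last assertion follows from $K_0(z)=\ln(2/z)-C_E+o(1)$ as $z\to0$ and from $\frac12\ln18-\frac12>0.945$. ∎

Heavy particles remain stable far beyond the threshold of Theorem 3.4.

**Proposition 4.3.** *For $m>0$,*
$$
\gamma_{\rm c}(m)\ge\frac{m}{K_0(\beta/m)+\frac{3}{4\sqrt2}},\qquad\text{and}\qquad
\lim_{m\to\infty}\frac{\gamma_{\rm c}(m)\ln(m/\beta)}{m}=1 .
$$

*Proof.* By (B.2), (B.3) and (3.4),
$$
\langle\Psi,K_0(\beta|x|)\Psi\rangle\le K_0(\beta a)\|\Psi\|_2^2+a\sqrt{\frac\pi2}\,\|\Psi\|_4^2\le\Bigl(\frac{K_0(\beta a)}m+\frac{3a}{4\sqrt2}\Bigr)\mathcal T(\Psi).
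$$
Taking $a=1/m$ proves the first assertion, and shows that the lower limit is at least $1$.

Now fix $\delta>0$ and let $\gamma=(1+\delta)m/\ln(m/\beta)$. The right side of (4.1) is $-\delta m+o(m)$, so $\gamma_{\rm c}(m)<\gamma$ for large $m$. ∎

We finally count the eigenvalues.

**Proposition 4.4.** *For every $\gamma>0$ and $m\ge0$, the operator $\mathcal B$ has finitely many eigenvalues below $m$. If $m>0$, it has at least one.*

*Proof.* Let $V=\gamma K_0(\beta|x|)$. Let $\mathscr K$ be the space of $h\in L_2(\mathbb R^2;\mathbb C^2)$ with $\int V^{1/2}h=0$, which has codimension two. We claim that
$$
Ah=(2\pi)^{-1}(E-m)^{-1/2}\,\widehat{V^{1/2}h}
$$
is a compact operator from $\mathscr K$ to $L_2$.

The part $|p|\ge1$ is a bounded operator times $(E_m+1)^{-1/2}V^{1/2}$. The latter is compact by the argument of Proposition 3.7, since $V^{1/2}\in L_4$ and $H^{1/2}\subset L_4$. For $|p|<1$ we may replace $e^{-ip\cdot x}$ by $e^{-ip\cdot x}-1$, because $h\in\mathscr K$. The resulting kernel is bounded by $C|x|V^{1/2}(x)$, so this part is Hilbert–Schmidt. This proves the claim.

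Consequently $\|Ah\|_2\le\|h\|_2$ on a subspace $\mathscr K'\subset\mathscr K$ of finite codimension $n$ in $L_2$. If $\Psi\in\mathfrak Q_m$ and $h=V^{1/2}\Psi\in\mathscr K'$, then
$$
\|h\|_2^2=\langle\Psi,V^{1/2}h\rangle\le\langle\Psi,(E_m-m)\Psi\rangle^{1/2}\,\|h\|_2 .
$$
Thus $\mathcal B\ge m$ on a subspace of $\mathfrak Q_m$ of codimension at most $n$. By the min-max principle, at most $n$ eigenvalues lie below $m$.

Now let $m>0$ and $f\in H^1(\mathbb R^2)$. The spinor $\Psi=(f,g)$ with $\widehat g=(p_1+ip_2)(E+m)^{-1}\widehat f$ belongs to $\mathfrak Q_m$. Since $(E+m)^2\ge4mE$,
$$
\mathcal T(\Psi)-m\|\Psi\|_2^2=\frac1{(2\pi)^2}\int\frac{2E|p|^2}{(E+m)^2}|\widehat f|^2\,dp\le\frac{\|\nabla f\|_2^2}{2m}.
$$
Take $f=\min\{1,(1-\ln|x|/\ln\varrho)_+\}$ with $\varrho>1$. Then $\|\nabla f\|_2^2=2\pi/\ln\varrho$, while $\langle\Psi,V\Psi\rangle\ge\int_{|x|<1}V>0$. For large $\varrho$ this shows $\inf\sigma(\mathcal B)<m$. ∎

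**Remark 4.** Proposition 4.5 of [1] asserts that there are infinitely many eigenvalues. Its argument uses $K_0(\beta|x|)\le C/|x|$, but this inequality bounds the operator from below and so cannot produce eigenvalues. The finiteness proof above also applies to the scalar operator considered in [1].

**Remark 5.** We have not determined the exact value of $\gamma_{\rm c}(m)$ or the best value of $b_d$. We make no claim about eigenvalues embedded in $[m,\infty)$.

## Appendix A: A trace inequality of Gagliardo–Nirenberg type

The following inequality belongs to the sharp family of Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin [5]. To obtain the constant in the form we need, we derive it from Theorem 3.2 by adding two dimensions. This device is due to Bakry [3, Section 6.10].

**Lemma A.1.** *Let $q=2+2/d$. Let $u\ge0$ be Lipschitz on $\overline{\mathbb R^{d+1}_+}$ and tend to zero at infinity. Suppose that $G=\int_{\mathbb R^{d+1}_+}|\nabla u|^2$ and $M=\int_{\mathbb R^{d+1}_+}u^q$ are finite. Then*
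$$
I:=\int_{\mathbb R^d}u(x,0)^q\,dx\le\frac{2(d+1)}{d^2}\,G\,\Bigl(\frac{(d+1)M}{|\mathbb S^d|}\Bigr)^{\frac1{d+1}}.
$$

*Proof.* For $y\in\mathbb R^2$ put
$$
F(x,y,t)=\bigl(h+|y|^2\bigr)^{-(d+1)/2},\qquad h=u(x,t)^{-2/d},
$$
with $F=0$ where $u=0$. As a function of $(u,y)\in[0,\infty)\times\mathbb R^2$, this expression is $C^1$. So $F$ is locally Lipschitz. It tends to zero at infinity because $F\le\min\{u^{(d+1)/d},|y|^{-d-1}\}$.

Where $u>0$,
$$
|\nabla F|^2=\frac{(d+1)^2}{4}\cdot\frac{|\nabla h|^2+4|y|^2}{(h+|y|^2)^{d+3}},\qquad h^{-d-2}|\nabla h|^2=\frac4{d^2}|\nabla u|^2,\qquad h^{-d-1}=u^q .
$$
Using $\int_{\mathbb R^2}(h+|y|^2)^{-k}dy=\pi h^{1-k}/(k-1)$, we find
$$
\int_{t=0}F^{\frac{2(d+2)}{d+1}}=\frac{\pi I}{d+1},\qquad
\int_{t>0}|\nabla F|^2=\frac{\pi(d+1)^2}{d+2}\Bigl(\frac G{d^2}+\frac M{d+1}\Bigr).
$$

Apply Theorem 3.2 with $n=d+2$, after multiplying $u$ by $\zeta^{d(d+2)/2}$ for some $\zeta>0$. The result is
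$$
\frac12|\mathbb S^{d+2}|^{\frac1{d+2}}\Bigl(\frac{\pi I}{d+1}\Bigr)^{\frac{d+1}{d+2}}\le\frac{\pi(d+1)}{d+2}\Bigl(\frac G{d^2\zeta}+\frac{\zeta^{d+1}M}{d+1}\Bigr).
$$
The minimum of the right side over $\zeta$ is $\pi(G/d^2)^{\frac{d+1}{d+2}}M^{\frac1{d+2}}$. The lemma follows from $|\mathbb S^{d+2}|=2\pi|\mathbb S^d|/(d+1)$. ∎

## Appendix B: The Bessel–Macdonald potential

The Fourier transform of $K_0(\beta|x|)$ on $\mathbb R^2$ is $2\pi/(|p|^2+\beta^2)$. Hence
$$
\|K_0(\beta|\cdot|)\|_2=\frac{\sqrt\pi}{\beta}.\tag{B.1}
$$
Since $0<-rK_0'(r)=rK_1(r)\le1$, the function $K_0$ decreases, while $K_0(r)+\ln r$ increases from the limit $\ln2-C_E$ at $r=0$. Therefore, for every $a>0$,
$$
\ln\frac2{\beta|x|}-C_E\ \le\ K_0(\beta|x|)\ \le\ K_0(\beta a)+\Bigl(\ln\frac a{|x|}\Bigr)_+ .\tag{B.2}
$$
In polar coordinates,
$$
\int_{\mathbb R^2}\Bigl(\ln\frac a{|x|}\Bigr)_+^n\,dx=\frac{\pi a^2\,n!}{2^n}.\tag{B.3}
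$$
The Green function of $-\Delta+\mu^2$ in $\mathbb R^3$ gives the planar Fourier transform
$$
\widehat{\Bigl(\frac{e^{-\mu R}}R\Bigr)}(p)=\frac{2\pi\,e^{-a\sqrt{|p|^2+\mu^2}}}{\sqrt{|p|^2+\mu^2}},\qquad\mu\ge0 .\tag{B.4}
$$

**Proposition B.1.** *For $d=2$ there is $\Phi\in\mathfrak Q_0$ with $\mathcal T(\Phi)<1.64\,\beta\,\langle\Phi,K_0(\beta|x|)\Phi\rangle$.*

*Proof.* By scaling, we may take $\beta=1$. For $b>a$ let $\Phi_b=\int_a^b\Psi_{r,\chi}\,dr\in\mathfrak Q_0$. From (3.5) and (3.6),
$$
\langle\Psi_{r,\chi},E_0\Psi_{r',\chi}\rangle=\frac{8\pi}{(r+r')^3},\qquad\text{so}\qquad\mathcal T(\Phi_b)\le\frac{2\pi}a .
$$
As $b\to\infty$, $\Phi_b$ converges pointwise to
$$
\Phi_\infty=\Bigl(\frac1R+\frac{i\sigma\cdot x}{R(R+a)}\Bigr)\chi,\qquad
|\Phi_\infty|^2=\frac2{R(R+a)}=2\int_0^\infty e^{-\mu a}\,\frac{e^{-\mu R}}R\,d\mu .
$$
Use (B.4), Parseval's formula with $k=|p|$, and the substitution $w=\mu+\sqrt{k^2+\mu^2}$. This gives
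$$
\int K_0(|x|)\,|\Phi_\infty|^2\,dx=4\pi\int_0^\infty\frac{k\,dk}{1+k^2}\int_k^\infty e^{-aw}\frac{dw}w=2\pi J(a),
$$
where
$$
J(a)=\int_0^\infty e^{-aw}\ln(1+w^2)\,\frac{dw}w=\operatorname{Ci}(a)^2+\operatorname{si}(a)^2 .
$$
Here $\operatorname{Ci}$ is the cosine integral and $\operatorname{si}=\operatorname{Si}-\pi/2$. The last identity holds because both sides vanish at infinity and have the derivative $-\frac2a\int_0^\infty we^{-aw}(1+w^2)^{-1}dw$.

For $a=\frac13$, the alternating power series give
$$
\operatorname{Ci}(\tfrac13)\le C_E-\ln3-\tfrac1{36}+\tfrac1{7776}<-0.549,\qquad
\operatorname{si}(\tfrac13)\le\tfrac13-\tfrac1{486}+\tfrac1{145800}-\tfrac\pi2<-1.239 .
$$
Hence $aJ(a)>0.612>1/1.64$. By Fatou's lemma, $\Phi=\Phi_b$ has the required property when $b$ is large. ∎

## References

[1] M. B. Alves, O. M. Del Cima, D. H. T. Franco, *On the stability and spectral properties of the two-dimensional Brown–Ravenhall operator with a short-range potential*, arXiv:2005.08143.

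[2] M. B. Alves, O. M. Del Cima, D. H. T. Franco, *On the absence of bound states for a planar massless Brown–Ravenhall-type operator*, arXiv:2209.04559.

[3] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[4] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. **138** (1993), 213–242.

[5] F. Bolley, D. Cordero-Erausquin, Y. Fujita, I. Gentil, A. Guillin, *New sharp Gagliardo–Nirenberg–Sobolev inequalities and an improved Borell–Brascamp–Lieb inequality*, arXiv:1702.03090.

[6] A. Bouzouina, *Stability of the two-dimensional Brown–Ravenhall operator*, Proc. Roy. Soc. Edinburgh A **132** (2002), 1133–1144.

[7] G. E. Brown, D. G. Ravenhall, *On the interaction of two electrons*, Proc. Roy. Soc. London A **208** (1951), 552–559.

[8] D. M. J. Calderbank, P. Gauduchon, M. Herzlich, *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. **173** (2000), 214–255.

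[9] I. Daubechies, *An uncertainty principle for fermions with generalized kinetic energy*, Commun. Math. Phys. **90** (1983), 511–520.

[10] W. B. De Lima, O. M. Del Cima, D. H. T. Franco, B. C. Neves, *On the two-dimensional Schrödinger operator with an attractive potential of the Bessel–Macdonald type*, arXiv:1810.02008.

[11] J. Dolbeault, D. Gontier, F. Pizzichillo, H. Van Den Bosch, *Keller and Lieb–Thirring estimates of the eigenvalues in the gap of Dirac operators*, arXiv:2210.03091.

[12] J. F. Escobar, *Sharp constant in a Sobolev trace inequality*, Indiana Univ. Math. J. **37** (1988), 687–698.

[13] R. L. Frank, M. Loss, *Which magnetic fields support a zero mode?*, J. Reine Angew. Math. **788** (2022), 1–36.

[14] D. Gontier, H. Van Den Bosch, *The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials*, arXiv:2610.36240.

[15] F. Hang, X. Wang, X. Yan, *Sharp integral inequalities for harmonic functions*, Comm. Pure Appl. Math. **61** (2008), 54–95.

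[16] J. B. Keller, *Lower bounds and isoperimetric inequalities for eigenvalues of the Schrödinger equation*, J. Math. Phys. **2** (1961), 262–266.

[17] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. **118** (1983), 349–374.

[18] S. Morozov, D. Müller, *Lower bounds on the moduli of three-dimensional Coulomb–Dirac operators via fractional Laplacians with applications*, arXiv:1612.06591.

[19] O. Pocovnicu, *Traveling waves for the cubic Szegő equation on the real line*, Anal. PDE **4** (2011), 379–404.

[20] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, Vols. II and IV, Academic Press, 1975 and 1978.

[21] E. M. Stein, G. Weiss, *On the theory of harmonic functions of several variables. I*, Acta Math. **103** (1960), 25–62.

[22] S. Walter, *Positivity of the two-dimensional Brown–Ravenhall operator*, arXiv:1010.6300.
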